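\documentclass{elsarticle}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{quest}{Question}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ac}{\rightsquigarrow}

\begin{document}

\begin{frontmatter}
\title{Measurability, heat kernels and zeta functions without positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carey and Sukochev characterised the positive measurable operators in the Dixmier ideal by their singular value sums, their heat traces and their $\zeta$-functions. We determine what becomes of this theorem when positivity is dropped. The first two criteria are equivalent to each other for every self-adjoint operator, which settles a question they left open. We find the necessary and sufficient condition on the negative part for the whole theorem to hold, and the largest ideal on which it holds. For arbitrary operators we characterise measurability by the complex values of the $\zeta$-function near its leading singularity, and we find the sharp remainder estimates that imply it.
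\end{abstract}
\end{frontmatter}

\section{Introduction and Preliminaries}

Following Connes \cite{C}, an operator is called measurable when all Dixmier traces agree on it. Singular values can rarely be computed, so one wants to recognise such operators from a heat trace or a $\zeta$-function. For positive operators in the Dixmier ideal this was achieved by Carey and Sukochev \cite{CS}, after earlier work in \cite{C,CPS,LSS}. Many operators integrated in noncommutative geometry are not positive, and this note is about removing that hypothesis.

Throughout, $\tau$ is a faithful normal semifinite trace on a von Neumann algebra $\cM$. We write $\mu(t,A)$ for the singular value function of $A\in\cM$ and $E_V$ for the spectral measure of $V\geq0$. Put
$$K_A(t)=\int_0^t\mu(s,A)\,ds.$$
For self-adjoint $A$ let $\Sigma_A=K_{A_+}-K_{A_-}$, and in general let $\Sigma_A=\Sigma_{\Re A}+i\Sigma_{\Im A}$.

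We work in the generality of Dixmier's construction \cite{D}. Thus $\psi:[0,\infty)\to[0,\infty)$ is concave, increasing and unbounded, $\psi(t)=O(t)$, and
\begin{equation}\label{slow}
\lim_{t\to\infty}\frac{\psi(2t)}{\psi(t)}=1.
\end{equation}
The Marcinkiewicz ideal $\cM_\psi$ consists of those $A\in\cM$ for which $K_A/\psi$ is bounded. For $\psi(t)=\log(1+t)$ it is the Dixmier ideal $\cM_{1,\infty}$, which contains the ideal $\cL_{1,\infty}$ defined by $\mu(t,A)=O(1/t)$. The Dixmier traces are the linear functionals $\tau_\omega(A)=\omega(\Sigma_A/\psi)$, where $\omega$ is a dilation invariant state on $L_\infty(0,\infty)$ annihilating the functions of bounded support (see \cite{KSS}). Finally, $(Mx)(\lambda)=\frac1{\log\lambda}\int_1^\lambda x(\nu)\frac{d\nu}\nu$ is the Ces\`aro mean.

\begin{thm}\label{CS theorem}\cite[Theorem 7]{CS}.
For $0\leq A\in\cM_{1,\infty}$, each of the relations
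$$\lim_{t\to\infty}\frac{K_A(t)}{\log(1+t)}=c,\qquad
\lim_{\lambda\to\infty}M\Big(\nu\mapsto\frac{\tau(e^{-(\nu A)^{-1}})}\nu\Big)(\lambda)=c,\qquad
\lim_{s\downarrow0}s\tau(A^{1+s})=c$$
holds if and only if $\tau_\omega(A)=c$ for every $\omega$.
\end{thm}

The closest later results either keep positivity or pass to a smaller ideal. Sukochev, Usachev and Zanin \cite{SUZ13} extended the first criterion to positive $A\in\cM_\psi$. Sedaev and Sukochev \cite{SS} proved it for self-adjoint $A$ with $t\mu(t,A)=o(\psi(t))$ and showed that it fails in general. The $\zeta$-function criterion for products $BV$, with $B$ bounded and $V\geq0$, was proved in \cite{SUZ17} for $V\in\cL_{1,\infty}$, and by Tian and Usachev \cite{TU} for $\mu(t,V)=O(t^{-1}\log^kt)$. Ponge and Tian \cite{PT} treat eigenvalue criteria in weak Lorentz ideals. Gayral and Sukochev \cite{GS} give heat and $\zeta$-function formulas on a class of ideals $\cM_\psi$ for the traces defined by exponentiation invariant states.

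We consider three questions about the full ideal. The first is left open at the end of \cite[Section 3]{CS}.

\begin{quest}\label{q1}
Let $A\in\cM_{1,\infty}$ be self-adjoint, and suppose that the Ces\`aro mean of $\nu^{-1}\big(\tau(e^{-(\nu A_+)^{-1}})-\tau(e^{-(\nu A_-)^{-1}})\big)$ converges. Must $\Sigma_A(t)/\log(1+t)$ converge?
\end{quest}

\begin{quest}\label{q2}
For exactly which negative parts does Theorem \ref{CS theorem} remain true?
\end{quest}

\begin{quest}\label{q3}
If nothing is assumed about $A\in\cM_{1,\infty}$, what information on its $\zeta$-function decides measurability?
\end{quest}

The next definition lets us treat arbitrary operators and weighted traces together.

\begin{dfn}
A positive $V\in\cM_\psi$ controls $A\in\cM_\psi$ if there is a constant $C$ such that $\|E_V[0,r]\,A\,E_V[0,r]\|\leq Cr$ for all $r>0$.
\end{dfn}

Every $A$ is controlled by $|A|$, and $V$ controls $BV$ for every $B\in\cM$. If $V$ controls $A$, then it controls $\Re A$ and $\Im A$. For such a pair we set
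$$\Theta(\lambda)=\tau\big(Ae^{-(\lambda V)^{-1}}\big),\qquad \zeta(z)=\tau(AV^z),\qquad\lambda>0,\ \Re z>0,$$
where both functions of $V$ are zero on $\ker V$. We normalise by the same quantities for $A=V=\psi'\in L_\infty(0,\infty)$, namely
$$\Theta_\psi(\lambda)=\int_0^\infty\psi'(t)e^{-1/(\lambda\psi'(t))}dt,\qquad\zeta_\psi(s)=\int_0^\infty\psi'(t)^{1+s}dt.$$
Given $c\in\mathbb C$, we study the following conditions.
\begin{enumerate}
\item[(i)] $A$ is measurable with value $c$, that is, $\tau_\omega(A)=c$ for every $\omega$.
\item[(ii)] $\Sigma_A(t)/\psi(t)\to c$ as $t\to\infty$.
\item[(iii)] $\Theta(\lambda)/\Theta_\psi(\lambda)\to c$ as $\lambda\to\infty$.
\item[(iv)] $\zeta(s)/\zeta_\psi(s)\to c$ as $s\downarrow0$.
\end{enumerate}
For $\psi(t)=\log(1+t)$ we have $\Theta_\psi(\lambda)\sim\log\lambda$ and $\zeta_\psi(s)=1/s$. Also, if $A=A^*$ and $V=|A|$, then
$$\Theta(\lambda)=\int_0^\lambda\big(\tau(e^{-(\nu A_+)^{-1}})-\tau(e^{-(\nu A_-)^{-1}})\big)\frac{d\nu}{\nu^2}.$$
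So (iii) is then the hypothesis of Question \ref{q1}, and for $A=V\geq0$ conditions (i)--(iv) are those of Theorem \ref{CS theorem}.

The answers involve the sets
\begin{align*}
\cI_\psi&=\big\{B\in\cM_\psi:\ t\mu(t,B)=o(\psi(t))\text{ as }t\to\infty\big\},\\
\cJ_\psi&=\Big\{B\in\cM_\psi:\ \lim_{a\downarrow1}\limsup_{t\to\infty}\frac1{\psi(t)}\int_t^{t^a}\mu(s,B)\,ds=0\Big\},
\end{align*}
and the following condition, which the logarithm satisfies:
\begin{equation}\label{P}
\lim_{a\downarrow1}\limsup_{t\to\infty}\frac{\psi(t^a)}{\psi(t)}=1.
\end{equation}
Both sets are ideals, because $\mu(2t,A+B)\leq\mu(t,A)+\mu(t,B)$. Since $t\mu(2t,B)\leq\int_t^{2t}\mu(s,B)ds$, we have $\cJ_\psi\subset\cI_\psi$. Our main result answers Questions \ref{q1} and \ref{q2}.

\begin{thm}\label{main}
Let $A\in\cM_\psi$ be arbitrary and let $V$ control $A$.
\begin{enumerate}
\item[{\rm(a)}] Each of {\rm(ii)} and {\rm(iii)} implies {\rm(i)}, and {\rm(i)} implies {\rm(iv)}. If $A=A^*$ and $V=|A|$, then {\rm(ii)} and {\rm(iii)} are equivalent.
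\item[{\rm(b)}] If $(\Re A)_-,(\Im A)_-\in\cI_\psi$, then {\rm(i)--(iii)} are equivalent.
\item[{\rm(c)}] If $(\Re A)_-,(\Im A)_-\in\cJ_\psi$ and \eqref{P} holds, then {\rm(i)--(iv)} are equivalent.
\item[{\rm(d)}] These hypotheses are necessary for each individual negative part. Fix $0\leq B\in\cM_\psi$ and consider the operators $A=X\oplus(-B)$ in $\cB(\ell_2)\oplus\cM$, where $X\geq0$ and $K_X=O(\psi)$, with $V=|A|$. If $B\notin\cI_\psi$, then some such $A$ is measurable although the limits in {\rm(ii)} and {\rm(iii)} do not exist. If $B\notin\cJ_\psi$, or if \eqref{P} fails, then some such $A$ is not measurable although the limit in {\rm(iv)} exists.
\end{enumerate}
\end{thm}

Nothing is assumed about the positive parts. Part (c) contains Theorem \ref{CS theorem} and the $\zeta$-function criteria of \cite{SUZ17,TU} quoted above. We show in Corollary \ref{largest} that $\cJ_\psi$ is the largest ideal of $\cB(\ell_2)$ on which all four conditions are equivalent. By (a), the restriction on $\mu(A)$ discussed at the end of \cite[Section 3]{CS} is not needed to pass from the heat trace to (ii), although it matters for passing from (i) to (ii).

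To answer Question \ref{q3} one has to leave the real axis. For $\delta,s>0$ let
$$\Pi_\delta(s)=\frac s{2\pi}\int_{-\delta}^\delta\Big(1-\frac{|y|}\delta\Big)\,\frac{\zeta(s+iy)}{s+iy}\,e^{1+iy/s}\,dy.$$

\begin{thm}\label{zeta theorem}
Let $\psi(t)=\log(1+t)$, let $A\in\cM_{1,\infty}$ be arbitrary and let $V$ control $A$.
\begin{enumerate}
\item[{\rm(a)}] Condition {\rm(i)} holds if and only if $\lim_{\delta\downarrow0}\limsup_{s\downarrow0}|\Pi_\delta(s)-c|=0$. Condition {\rm(iii)} holds if and only if $\lim_{s\downarrow0}\Pi_\delta(s)=c$ for every $\delta>0$.
\item[{\rm(b)}] If
\begin{equation}\label{rate}
\sup_{|y|\leq\delta}\Big|\zeta(s+iy)-\frac c{s+iy}\Big|=o\Big(\frac1{s\log(1/s)}\Big),\qquad s\downarrow0,
\end{equation}
for some $\delta>0$, then {\rm(i)} holds. If \eqref{rate} holds for every $\delta>0$, then {\rm(iii)} holds.
\item[{\rm(c)}] If there is a function $\phi$, holomorphic near $0$, such that
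\begin{equation}\label{real rate}
\zeta(s)=\frac cs+\phi(s)+O(e^{-a/s}),\qquad s\downarrow0,
\end{equation}
for every $a>0$, then {\rm(i)} holds.
\item[{\rm(d)}] Both rates are sharp, already for self-adjoint $A$ on $\ell_2$ with $V=|A|$ and $c=0$. There is a non-measurable $A$ satisfying \eqref{rate} for every $\delta$ with $O$ in place of $o$. For each fixed $a>0$ there is a non-measurable $A$ satisfying \eqref{real rate}.
\end{enumerate}
\end{thm}

In particular a simple pole at $0$ always implies measurability, while a complete asymptotic expansion of $\zeta(s)-c/s$ in nonnegative powers of real $s$ does not.

Several of our tools have known sources. The description of measurability by Lorentz's almost convergence \cite{Lo} is in \cite[Section 3]{SUZ13}. Lemma \ref{compare} is in the spirit of the estimates for modulated operators in \cite{KLPS}. In the variable $\log t$, condition \eqref{P} is the hypothesis of the scalar ratio Tauberian theorem of Korenblum, whose sharpness was studied by Stadtm\"uller and Trautner (see \cite{ST} and \cite[Section 2.10]{BGT}). Our proof of Theorem \ref{main}(c) adapts Feller's compactness argument for such theorems. The Fej\'er kernel is used as in the proof of the Wiener--Ikehara theorem. We also need Wiener's theorem in the following form, with $\hat k(\xi)=\int k(y)e^{-i\xi y}dy$.

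\begin{thm}\label{wiener}\cite[Theorems 9.3 and 9.4]{R}.
Let $Y$ be a closed translation invariant subspace of $L_1(\R)$, and let $Z$ be the set of common zeros of the functions $\hat k$, $k\in Y$. If $Z=\emptyset$, then $Y=L_1(\R)$. If $Z=\{0\}$, then $Y=\{k\in L_1(\R):\int k=0\}$.
\end{thm}

The second assertion follows from \cite[Theorem 9.3]{R} and the Hahn--Banach theorem, since a bounded function whose Fourier transform is supported at $0$ is constant.

\section{Proof of the main result}

This section proves parts (a)--(c) of Theorem \ref{main}. Each of (i)--(iv) holds for $(A,c)$ exactly when it holds for $(\Re A,\Re c)$ and $(\Im A,\Im c)$ with the same $V$. We therefore assume that $A=A^*$ and $c\in\R$.

We first choose a variable that matches the index $t$ to the spectral level $e^{-u}$. For $u\in\R$ put
$$T(u)=\max\{t\geq0:\ t\leq e^u\psi(t)\},\qquad\Phi(u)=\psi(T(u))=e^{-u}T(u).$$
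Both functions are nondecreasing, vanish near $-\infty$ and tend to infinity. In particular $T(u+h)\geq e^hT(u)$ for $h\geq0$. Concavity and \eqref{slow} give $t\psi'(t)/\psi(t)\to0$. For large $u$ the function $\log T$ is the inverse of $x\mapsto x-\log\psi(e^x)$, so it is Lipschitz there and
\begin{equation}\label{Phi}
(\log T)'(u)\to1,\qquad(\log\Phi)'(u)\to0,\qquad u\to\infty.
\end{equation}
Hence $\log T(u)\sim u$, and $\Phi(u+y)/\Phi(u)\to1$ locally uniformly in $y$. Fix $u_0\geq1$ such that $\log\Phi$ is $1$-Lipschitz on $[u_0,\infty)$. For a function $W$ we write $\widetilde W=W/\Phi$ on $[u_0,\infty)$ and $\widetilde W=0$ elsewhere. The functions of interest are
$$F_\pm=K_{A_\pm}\circ T,\qquad F=F_+-F_-,\qquad S=F_++F_-,\qquad G(u)=\tau\big(AE_V(e^{-u},\infty)\big).$$

For a bounded function $f$ on $\R$ let $f_h(u)=\frac1h\int_u^{u+h}f(v)dv$. We say that $f$ almost converges to $c$, and write $f\ac c$, if
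$$\lim_{h\to\infty}\limsup_{u\to\infty}|f_h(u)-c|=0.$$
For $s>0$ let $p_s$ be the probability density on $\R$ proportional to $e^{-sv}\Phi(v)$. Its mass on any half-line $(-\infty,u]$ tends to $0$ as $s\downarrow0$.

\begin{lem}\label{almost}
Let $f$ be bounded. Then $f(\cdot-y)-f\ac0$ for every $y$, and $k*f-f\ac0$ for every $k\in L_1(\R)$ with $\int k=1$. If $f\ac c$, then $\int fp_s\to c$ as $s\downarrow0$.
\end{lem}
\begin{proof}
The mean of $f(\cdot-y)-f$ over an interval of length $h$ is at most $2\|f\|_\infty\min\{1,|y|/h\}$ in modulus. This proves the first claim, and dominated convergence gives the second. For $y\geq0$, monotonicity of $\Phi$ gives $p_s(v-y)\leq e^{sy}p_s(v)$, so $\|p_s(\cdot-y)-p_s\|_1\leq2(e^{sy}-1)$. Thus $\int(f_h-f)p_s\to0$ for fixed $h$, and
$$\limsup_{s\downarrow0}\Big|\int fp_s-c\Big|\leq\limsup_{u\to\infty}|f_h(u)-c|.$$
Now let $h\to\infty$.
\end{proof}

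The next lemma deals with the fact that $A$ and $V$ need not commute.

\begin{lem}\label{compare}
There is a constant $C$ such that, for all sufficiently large $h$ and all $u$,
\begin{equation}\label{sandwich}
|G(u)-F(u)|\leq S(u+h)-S(u-h)+Ce^{-h}\Phi(u).
\end{equation}
Consequently $\widetilde G$ is bounded and $\widetilde G-\widetilde F\ac0$. If $S(u+h)-S(u-h)=o(\Phi(u))$ for every $h>0$, then $\widetilde G-\widetilde F\to0$.
\end{lem}
\begin{proof}
After tensoring with $L_\infty(0,1)$ we may assume that $\cM$ has no minimal projections. Then, for $Y\geq0$, $K_Y(t)$ is the supremum of $\tau(YQ)$ over projections $Q$ with $\tau(Q)\leq t$ \cite[Lemma 4.1]{FK}.

Choose $b\geq0$ with $K_V\leq e^b\psi$, and let $P=E_V(e^{-u},\infty)$. The number $n=\tau(P)$ is finite and $ne^{-u}\leq K_V(n)\leq e^b\psi(n)$. Hence
\begin{equation}\label{count}
\tau\big(E_V(e^{-u},\infty)\big)\leq T(u+b).
\end{equation}
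Let $h\geq b+\log2$, let $Q$ be a projection with $\tau(Q)\leq T(u-h)$, and put $R=P\vee Q$. Then $\tau(R)\leq2T(u+b)\leq T(u+h)$, so
$$\tau(AR)\geq\tau(A_+Q)-F_-(u+h).$$
Moreover $R-P\leq E_V[0,e^{-u}]$ and $\tau(R-P)\leq\tau(Q)$. Since $V$ controls $A$,
$$|\tau(A(R-P))|\leq Ce^{-u}T(u-h)\leq Ce^{-h}\Phi(u).$$
Taking the supremum over $Q$ gives $G(u)\geq F_+(u-h)-F_-(u+h)-Ce^{-h}\Phi(u)$. This and the same inequality for $-A$ yield \eqref{sandwich}.

After division by $\Phi(u)$, the right side of \eqref{sandwich} is $\widetilde S(u+h)-\widetilde S(u-h)+Ce^{-h}+o(1)$. Since $\widetilde S$ is bounded and $h$ is arbitrarily large, the remaining claims follow from Lemma \ref{almost}.
\end{proof}

We can now express all four conditions through $F$ and $G$. Put
$$k_1(y)=e^{-y}\exp(-e^{-y}),\qquad\text{so that}\qquad\hat k_1(\xi)=\Gamma(1+i\xi).$$

\begin{prop}\label{dictionary}
We have
\begin{equation}\label{transforms}
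\Theta(e^u)=(k_1*G)(u),\qquad\zeta(z)=z\int_\R e^{-zv}G(v)\,dv.
\end{equation}
Moreover,
\begin{align*}
{\rm(i)}&\iff\widetilde F\ac c\iff\widetilde G\ac c,\\
{\rm(ii)}&\iff\widetilde F\to c,\\
{\rm(iii)}&\iff k_1*\widetilde G\to c,\\
{\rm(iv)}&\iff\textstyle\int\widetilde Fp_s\to c\iff\int\widetilde Gp_s\to c.
\end{align*}
\end{prop}
\begin{proof}
The statement about (ii) is immediate. For (i), let $f(x)=\Sigma_A(e^x)/\psi(e^x)$. This function is bounded and Lipschitz, because $t\mu(t,A_\pm)\leq K_{A_\pm}(t)$ and $t\psi'(t)\leq\psi(t)$. In the variable $x$ each $\omega$ is translation invariant. As $f_h$ is a uniform limit of convex combinations of translates of $f$, we get $\omega(f)=\omega(f_h)$. So $f\ac c$ implies (i).

If $f\ac c$ fails, the means of $f$ over some intervals $[x_n,x_n+h_n]$, with $x_n,h_n\to\infty$, stay away from $c$. A weak$^*$ cluster point of these averaging functionals is a state $\omega$ of the required kind with $\tau_\omega(A)\neq c$. Thus (i) is equivalent to $f\ac c$. By \eqref{Phi}, $(\widetilde F)_h(u)-f_h(\log T(u))\to0$ for fixed $h$. Together with Lemma \ref{compare}, this proves the statement about (i).

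The spectral theorem gives
$$e^{-(e^uV)^{-1}}=\int_\R k_1(u-v)E_V(e^{-v},\infty)\,dv,\qquad V^z=z\int_\R e^{-zv}E_V(e^{-v},\infty)\,dv.$$
By \eqref{count}, both integrals converge absolutely in $L_q(\cM,\tau)$ for large $q$. Also $A\in L_p(\cM,\tau)$ for every $p>1$, since $\mu(t,A)=O(\psi(t)/t)$. H\"older's inequality therefore shows that $\Theta$ and $\zeta$ are well defined and satisfy \eqref{transforms}.

The function $G$ is locally bounded and vanishes near $-\infty$, and $\Phi(u-y)/\Phi(u)\leq\max\{1,e^{-y}\}$ for $u\geq u_0$. By dominated convergence,
\begin{equation}\label{conv}
\frac{(k*G)(u)}{\Phi(u)}=(k*\widetilde G)(u)+o(1)\qquad\text{whenever }\int|k(y)|(1+e^{-y})dy<\infty.
\end{equation}
Further, by \eqref{transforms} and Lemmas \ref{almost} and \ref{compare},
$$\frac{\zeta(s)}{s\int e^{-sv}\Phi(v)dv}=\int\widetilde Gp_s+o(1)=\int\widetilde Fp_s+o(1).$$
For $A=V=\psi'$ we have $F=S=\Phi$, so $\widetilde G\to1$ by Lemma \ref{compare}. The last two displays then give $\Theta_\psi(e^u)\sim\Phi(u)$ and $\zeta_\psi(s)\sim s\int e^{-sv}\Phi(v)dv$. The statements about (iii) and (iv) follow.
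\end{proof}

The error in \eqref{sandwich} can be of the same order as $\Phi$, so that estimate cannot answer Question \ref{q1}. We use Legendre duality instead. The point is that the linear terms for $A_+$ and $A_-$ cancel.

\begin{lem}\label{legendre}
Let $L=L_+-L_-$, where $L_\pm(u)=\tau((A_\pm-e^{-u})_+)$. Then $\widetilde L$ and $\widetilde F$ have the same upper limit and the same lower limit at $+\infty$.
\end{lem}
\begin{proof}
For $0\leq Y\in\cM_\psi$ we have $\tau((Y-r)_+)=\int_0^\infty(\mu(s,Y)-r)_+ds$. Hence
\begin{equation}\label{young}
K_Y(t)\leq\tau((Y-r)_+)+tr,
\end{equation}
with equality if $t=\tau(E_Y(r,\infty))$ or $r=\mu(t,Y)$. Fix $h>0$ with $K_{A_+}\leq e^h\psi$, and let $u\geq u_0+h$.

First let $n=\tau(E_{A_+}(e^{-u},\infty))$ and $t=\max\{n,T(u-h)\}$. As in \eqref{count}, $n\leq T(u+h)$, so $t=T(v)$ for some $v$ with $|v-u|\leq h$. By \eqref{young},
\begin{align*}
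L_+(u)&=K_{A_+}(n)-ne^{-u}\leq F_+(v)-te^{-u}+e^{-h}\Phi(u),\\
L_-(u)&\geq F_-(v)-te^{-u}.
\end{align*}
Thus $L(u)\leq F(v)+e^{-h}\Phi(u)$.

Next let $t=T(u)$ and $r=\mu(t,A_+)$. Then $r\leq K_{A_+}(t)/t\leq e^{h-u}$, so $\max\{r,e^{-u-h}\}=e^{-w}$ with $|w-u|\leq h$. By \eqref{young},
\begin{align*}
F_+(u)&=\tau((A_+-r)_+)+tr\geq L_+(w)+te^{-w}-e^{-h}\Phi(u),\\
F_-(u)&\leq L_-(w)+te^{-w}.
\end{align*}
Thus $F(u)\geq L(w)-e^{-h}\Phi(u)$.

Divide both conclusions by $\Phi(u)$, and let first $u$ and then $h$ tend to infinity. We obtain $\limsup\widetilde L\leq\limsup\widetilde F$ and $\liminf\widetilde L\leq\liminf\widetilde F$. Replacing $A$ by $-A$ gives the two reverse inequalities.
\end{proof}

We record one more translation. For $0\leq B\in\cM_\psi$ write $F_B=K_B\circ T$. Since $\log T(u)\sim u$, we have $B\in\cJ_\psi$ if and only if
\begin{equation}\label{J}
\lim_{a\downarrow1}\limsup_{u\to\infty}\frac{F_B(au)-F_B(u)}{\Phi(u)}=0.
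\end{equation}
Condition \eqref{P} is the same statement with $\Phi$ in place of $F_B$.

\begin{proof}[Proof of Theorem \ref{main}(a)--(c)]
We use Proposition \ref{dictionary} throughout.

(a) Clearly (ii) implies (i). The implications ${\rm(iii)}\Rightarrow{\rm(i)}\Rightarrow{\rm(iv)}$ follow from Lemma \ref{almost}.

Now let $V=|A|$ and $k_0(y)=e^{-y}\chi_{(0,\infty)}(y)$. The identity
$$(e^{-w}-e^{-u})_+=e^{-w}\int_w^\infty k_0(u-v)\,dv$$
gives $L=k_0*G$. By Lemma \ref{legendre} and \eqref{conv}, condition (ii) is equivalent to $k_0*\widetilde G\to c$. The kernels $k\in L_1(\R)$ with $k*\widetilde G\to c\int k$ form a closed translation invariant subspace. Neither $\hat k_0(\xi)=(1+i\xi)^{-1}$ nor $\hat k_1(\xi)=\Gamma(1+i\xi)$ has a real zero. By Theorem \ref{wiener}, this subspace contains $k_0$ if and only if it contains $k_1$. So (ii) and (iii) are equivalent.

(b) Let $A_-\in\cI_\psi$ and assume (i). For fixed $h>0$,
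\begin{equation}\label{increment}
F_-(u+h)-F_-(u)\leq T(u+h)\,\mu(T(u),A_-)=o(\Phi(u)).
\end{equation}
As $F_+$ is nondecreasing, $\widetilde F(u+y)\geq\widetilde F(u)-o(1)$ uniformly for $0\leq y\leq h$. Therefore
$$(\widetilde F)_h(u-h)-o(1)\leq\widetilde F(u)\leq(\widetilde F)_h(u)+o(1).$$
Since $\widetilde F\ac c$, this gives (ii). Now $S=F+2F_-$ satisfies $S(u+h)-S(u-h)=o(\Phi(u))$. By Lemma \ref{compare}, $\widetilde G\to c$, and (iii) follows.

(c) It remains to prove ${\rm(iv)}\Rightarrow{\rm(ii)}$. By \eqref{P}, $\Phi(au)\leq2\Phi(u)$ for some $a>1$ and all large $u$. So there are $C,m$ with $\Phi(yu)\leq C(1+y)^m\Phi(u)$ for all $y>0$ and all large $u$. Take any sequence $u_n\to\infty$. By Helly's theorem, after passing to a subsequence,
$$\frac{F_\pm(yu_n)}{\Phi(u_n)}\to f_\pm(y),\qquad\frac{\Phi(yu_n)}{\Phi(u_n)}\to g(y)\qquad\text{for every }y>0.$$
The limits are nondecreasing and polynomially bounded. By \eqref{J} for $A_-$ and for $\Phi$, both $f_-(ay)-f_-(y)$ and $g(ay)-g(y)$ are at most $\epsilon(a)g(y)$, where $\epsilon(a)\to0$ as $a\downarrow1$. Hence $f_-$ and $g$ are continuous on $(0,\infty)$.

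Condition (iv) says that
$$\int_0^\infty e^{-sv}(F-c\Phi)(v)\,dv=o\Big(\int_0^\infty e^{-sv}\Phi(v)\,dv\Big),\qquad s\downarrow0.$$
Put $s=\sigma/u_n$ and $v=yu_n$. Dominated convergence gives
$$\int_0^\infty e^{-\sigma y}(f_+-f_--cg)(y)\,dy=0,\qquad\sigma>0.$$
So $f_+=f_-+cg$ almost everywhere. The left side is monotone and the right side is continuous, so equality holds at every $y>0$. At $y=1$ it reads $\widetilde F(u_n)\to c$. The original sequence was arbitrary, and (ii) follows.
\end{proof}

\section{Answering Question \ref{q2}}

We now prove that the hypotheses are necessary. The examples are obtained by changing a concave function on intervals that the $\zeta$-function does not detect. For an interval $I$ put $m(I)=\sup_{s>0}\int_Ip_s$. If the $I_n$ are bounded intervals, dominated convergence for series shows that
\begin{equation}\label{invisible}
\sum_nm(I_n)<\infty\quad\Longrightarrow\quad\lim_{s\downarrow0}\int_{\bigcup_nI_n}p_s=0.
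\end{equation}
We call $\Phi$ doubling if $\Phi(2u)=O(\Phi(u))$ as $u\to\infty$. This holds under \eqref{P}.

\begin{lem}\label{intervals}
\begin{enumerate}
\item[{\rm(1)}] If $\Phi$ is doubling, $u_n\to\infty$ and $1\leq v_n/u_n\to1$, then $m([u_n,v_n])\to0$.
\item[{\rm(2)}] If \eqref{P} fails, then there are $q>1$ and intervals $[u_n,v_n]$ with $u_n\to\infty$, $\Phi(v_n)=q\Phi(u_n)$ and $m([u_n,v_n])\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
Comparing the integrals of $p_s$ over $[u,v]$ and $[u/2,u]$ gives
$$m([u,v])\leq\frac{2(v-u)\Phi(v)}{u\,\Phi(u/2)},$$
which proves (1). If \eqref{P} fails, there are $q>1$, $u_n\to\infty$ and $v_n\sim u_n$ with $\Phi(v_n)\geq q\Phi(u_n)$. By continuity we may arrange equality. This proves (2) when $\Phi$ is doubling.

Suppose that $\Phi$ is not doubling, and put $g=\log\Phi$. For $b>0$ let $w$ minimise $g(v)+b/v$ over $v\geq u_0$, and let $N=b/w$. The inequality $g(u_0)+b/w\leq g(v)+b/v$, for each fixed $v$, shows that $w\to\infty$ as $b\to\infty$. If $N\leq N_0$ for all large $b$, then
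$$g(b/N_0)\leq g(w)\leq g\big(b/(2N_0)\big)+2N_0,$$
and $\Phi$ is doubling. So $N\to\infty$ along some sequence $b\to\infty$, and we take $b$ far out in this sequence. Minimality gives
$$g(w+y)-g(w)\geq\frac{Ny}{w+y},\qquad|y|\leq w/2.$$
Taking $y=2w/N$ shows that $\Phi(v)=e\Phi(w)$ for some $v\in(w,w+2w/N]$. For $0\leq y\leq w/\sqrt N$ the same inequality gives
$$g(w+y)+g(w-y)-2g(w)\geq-\frac{2Ny^2}{w^2-y^2}\geq-4.$$
By the arithmetic-geometric mean inequality, $p_s(w+y)+p_s(w-y)\geq2e^{-2}p_s(w)$ for these $y$ and every $s$. Integration in $y$ yields $p_s(w)\leq e^2\sqrt N/(2w)$. Since $p_s\leq e\,p_s(w)$ on $[w,v]$, we conclude that $m([w,v])\leq e^3/\sqrt N$. This proves (2) with $q=e$.
\end{proof}

Let $K$ be concave and nondecreasing with $0\leq K\leq C\psi$. Denote by $X_K$ the diagonal operator on $\ell_2$ with entries $K(j+1)-K(j)$, $j\geq0$. Then $K_{X_K}=K+O(1)$, so
$$A=X_K\oplus(-B)\qquad\text{satisfies}\qquad\Sigma_A=K-K_B+O(1).$$

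\begin{proof}[Proof of Theorem \ref{main}(d)]
In each case we specify $K$ and take $A$ as above. By part (a), any two of (i)--(iv) that hold must do so with the same $c$.

\emph{Case 1: $B\notin\cI_\psi$.} Take $K(t)=K_B(2t)$. Dilation invariance and \eqref{slow} give $\tau_\omega(A)=0$ for every $\omega$. However, $\Sigma_A(t)\geq t\mu(2t,B)-O(1)$, so $\Sigma_A/\psi$ does not tend to $0$. By part (a), neither limit in (ii) and (iii) exists.

\emph{Case 2: \eqref{P} fails.} Take intervals from Lemma \ref{intervals}(2). Passing to a subsequence, assume that they are disjoint and that $\sum m([u_n,v_n])<\infty$. Let $\psi_1$ be obtained from $\psi$ by replacing it with its chord over each $[T(u_n),T(v_n)]$. It is concave, and we take $K=\psi_1+K_B$.

Outside $\bigcup[u_n,v_n]$ we have $\widetilde F=1+o(1)$. By \eqref{invisible}, (iv) holds with $c=1$. If $A$ were measurable, then the positive operator $X_{\psi_1}$ would be measurable with value $1$, and part (b) would give $\psi_1\sim\psi$. But at the midpoint $t_n$ of $[T(u_n),T(v_n)]$ we have $\psi_1(t_n)=\frac12(1+q^{-1})\Phi(v_n)$, whereas $\psi(t_n)\sim\Phi(v_n)$ by \eqref{slow}.

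\emph{Case 3: \eqref{P} holds and $B\notin\cJ_\psi$.} By \eqref{J} there are $\eta>0$ and $u_n<v_n$ with
\begin{equation}\label{jump}
u_n\to\infty,\qquad v_n/u_n\to1,\qquad F_B(v_n)-F_B(u_n)\geq\eta\Phi(u_n).
\end{equation}
Put $w_n=v_n+2\sqrt{v_n}$. Then $\Phi(w_n)\sim\Phi(u_n)$. By Lemma \ref{intervals}(1) we may assume that the intervals $[u_n,w_n]$ are disjoint and that $\sum m([u_n,w_n])<\infty$. Let $K$ be obtained from $K_B$ by replacing it with its chord over each $[T(u_n),T(w_n)]$. By \eqref{invisible}, (iv) holds with $c=0$.

The $n$th chord has slope at most $F_B(w_n)/T(w_n)$. So for $v_n\leq v\leq v_n+\sqrt{v_n}$,
$$K(T(v))\leq F_B(u_n)+e^{-\sqrt{v_n}}F_B(w_n)=F_B(u_n)+o(\Phi(u_n)).$$
By \eqref{jump}, $\widetilde F\leq-\eta+o(1)$ on these intervals, whose lengths tend to infinity. Hence $\widetilde F$ does not almost converge to $0$, and $A$ is not measurable.
\end{proof}

The operator $X$ in Case 3 need not lie in the ideal generated by $B$. The following corollary therefore needs one more example.

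\begin{cor}\label{largest}
Let $\cM=\cB(\ell_2)$, assume \eqref{P}, and let $\mathcal E\subset\cM_\psi$ be a two-sided ideal of $\cM$. Conditions {\rm(i)--(iv)}, with $V=|A|$, are equivalent for all $A\in\mathcal E$ if and only if $\mathcal E\subset\cJ_\psi$.
\end{cor}
\begin{proof}
Sufficiency is Theorem \ref{main}(c). Conversely, suppose that $\mathcal E$ contains a positive $B\notin\cJ_\psi$. If $B\notin\cI_\psi$, the example in Case 1 has $\mu(X_K)\leq2\mu(B)$, so it is unitarily equivalent to an element of $\mathcal E$.

Let $B\in\cI_\psi$. Choose disjoint intervals satisfying \eqref{jump} and $\sum m([u_n,v_n])<\infty$. Choose $x_n\in[u_n,v_n]$ with $2F_B(x_n)=F_B(u_n)+F_B(v_n)$. Lemma \ref{compare} and the estimate \eqref{increment}, applied to $B$, give $\Tr(BE_B(e^{-u},\infty))=F_B(u)+o(\Phi(u))$. After discarding finitely many $n$, both
$$B_n'=BE_B(e^{-x_n},e^{-u_n}]\qquad\text{and}\qquad B_n''=BE_B(e^{-v_n},e^{-x_n}]$$
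have trace at least $\eta\Phi(u_n)/3$. Choose $\alpha_n,\beta_n\in(0,1]$ so that $\alpha_nB_n'$ and $\beta_nB_n''$ have exactly this trace, and let $A=\sum_n(\alpha_nB_n'-\beta_nB_n'')$.

Then $A\in\mathcal E\cap\cI_\psi$, and $B$ controls $A$. For $V=B$, the function $G$ vanishes outside $\bigcup[u_n,v_n]$ and $\widetilde G(x_n)\to\eta/3$. By \eqref{invisible}, (iv) holds with $c=0$. By Proposition \ref{dictionary} this condition does not depend on $V$. Since $A\in\cI_\psi$, Lemma \ref{compare} gives $\widetilde F(x_n)\to\eta/3$, so (ii) fails.
\end{proof}

\section{Answering Question \ref{q3}}

In this section $\psi(t)=\log(1+t)$, so $\Phi(u)\sim u$. Proposition \ref{dictionary} applies to arbitrary $A$, by taking real and imaginary parts.

\begin{proof}[Proof of Theorem \ref{zeta theorem}(a)--(c)]
(a) Let
$$\kappa_\delta(x)=\frac1{2\pi}\int_{-\delta}^\delta\Big(1-\frac{|y|}\delta\Big)e^{ixy}dy$$
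be the Fej\'er kernel. It is a probability density and $\kappa_\delta(x)=\delta\kappa_1(\delta x)$. By \eqref{transforms} and Fubini's theorem,
$$\Pi_\delta(s)=\int_\R\kappa_\delta(x)\,se^{sx}G(1/s-x)\,dx.$$
The quantity $se^{1-sv}G(v)$ is bounded uniformly in $v\in\R$ and $0<s\leq1$. For fixed $x$ we have $se^{sx}G(1/s-x)-\widetilde G(1/s-x)\to0$ as $s\downarrow0$. Hence, for fixed $\delta$,
\begin{equation}\label{perron}
\Pi_\delta(s)=(\kappa_\delta*\widetilde G)(1/s)+o(1).
\end{equation}
The functions $\hat\kappa_\delta$, $\delta>0$, have no common zero. So the criterion for (iii) follows from \eqref{perron} and Theorem \ref{wiener}, as in the proof of Theorem \ref{main}(a).

For (i), put $f=\widetilde G-c$. If $\limsup_{u\to\infty}|(\kappa_\delta*f)(u)|\to0$ as $\delta\downarrow0$, then $f\ac0$, because $\kappa_\delta*f-f\ac0$ for every $\delta$. Conversely, for fixed $h$ we have $\|\kappa_\delta*(f-f_h)\|_\infty\to0$ as $\delta\downarrow0$, by continuity of translation in $L_1$. Therefore
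$$\limsup_{\delta\downarrow0}\limsup_{u\to\infty}|(\kappa_\delta*f)(u)|\leq\limsup_{u\to\infty}|f_h(u)|.$$
If $f\ac0$, the right side tends to $0$ as $h\to\infty$.

(b) The proof of \eqref{perron} also applies to $G(v)=c\max\{v,0\}$, whose transform in \eqref{transforms} is $c/z$. So the term $c/z$ contributes $c+o(1)$ to $\Pi_\delta(s)$. Since $\int_{-\delta}^\delta|s+iy|^{-1}dy=O(\log(1/s))$, the remainder in \eqref{rate} contributes $o(1)$. Thus $\kappa_\delta*\widetilde G\to c$, and $\widetilde G\ac c$ by Lemma \ref{almost}. The last assertion follows from (a).

(c) By \eqref{transforms}, $|\zeta(z)|\leq C|z|(\Re z)^{-2}$ for $0<\Re z\leq1$. Hence
$$r(w)=w^{-3}\big(\zeta(1/w)-cw-\phi(1/w)\big)$$
is holomorphic and bounded on some half-plane $\Re w\geq w_0$. For every $a>0$, the function $e^{a(w-w_0)}r(w)$ is bounded on the boundary line and on $[w_0,\infty)$. Apply the Phragm\'en--Lindel\"of principle in the two quadrants and then in the half-plane. It shows that this function is bounded by $\sup|r|$. Letting $a\to\infty$ gives $r=0$. So $\zeta(z)=c/z+\phi(z)$ for small $z$ with $\Re z>0$, and (b) applies.
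\end{proof}

For the examples it is convenient to start from a measure.

\begin{lem}\label{realise}
Let $\nu$ be a real Radon measure on $[0,\infty)$ with $|\nu|[0,u]=O(u)$ as $u\to\infty$. There is a self-adjoint $A\in\cM_{1,\infty}$ on $\ell_2$ such that, for $V=|A|$, we have $G(u)=\nu[0,u)+O(1)$ and the function $\zeta(z)-\int e^{-zv}d\nu(v)$ extends holomorphically to $\Re z>-1$.
\end{lem}
\begin{proof}
By the Jordan decomposition and a direct sum, it suffices to construct a positive $A$ when $\nu\geq0$. Let $N(u)=\int_{[0,u)}e^vd\nu(v)$ and $v_j=\inf\{u:N(u)\geq j\}$ for $j\geq1$. Let $A$ be diagonal with entries $e^{-v_j}$, where $e^{-\infty}=0$. The function $D(u)=\#\{j:v_j<u\}-N(u)$ satisfies $|D|\leq1$. Integration by parts gives
\begin{align*}
G(u)-\nu[0,u)&=\int_{[0,u)}e^{-v}dD(v)=O(1),\\
\zeta(z)-\int e^{-zv}d\nu(v)&=(1+z)\int_0^\infty e^{-(1+z)v}D(v)\,dv.
\end{align*}
The last expression is holomorphic for $\Re z>-1$. Finally, $K_A(t)\leq G(\log t)+1=O(\log t)$ as $t\to\infty$, so $A\in\cM_{1,\infty}$.
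\end{proof}

\begin{proof}[Proof of Theorem \ref{zeta theorem}(d)]
In both examples (iv) will hold with $c=0$. Non-measurability then follows once we know that $\widetilde G$ does not almost converge to $0$.

\emph{Sharpness of \eqref{rate}.} This example is modelled on Fej\'er's polynomials from the theory of divergent Fourier series. With $\varepsilon_x$ the unit mass at $x$, let
$$\nu=\sum_{n\geq1}\frac{4^n}n\sum_{j=1}^{2^n}\frac{\varepsilon_{4^n-j}-\varepsilon_{4^n+j}}j.$$
The blocks lie in disjoint intervals. The $n$th has total mass $0$, variation $O(4^n)$ and support in $[4^n/2,\infty)$, so Lemma \ref{realise} applies. For $|u-4^n|\leq n$,
$$\nu[0,u)\geq\frac{4^n}n\sum_{n<j\leq2^n}\frac1j=(\log2+o(1))\,u.$$
Hence $\widetilde G$ does not almost converge to $0$. On the other hand,
$$\int e^{-zv}d\nu(v)=2\sum_{n\geq1}\frac{4^n}ne^{-4^nz}\sum_{j=1}^{2^n}\frac{\sinh jz}j.$$
For $z=s+iy$ we have $\sinh jz=\sinh js\cos jy+i\cosh js\sin jy$. Since $j^{-1}\sinh js$ increases with $j$, the real part of the inner sum is at most $\sinh(2^ns)$ in modulus. The partial sums of $\sum j^{-1}\sin jy$ are uniformly bounded, so Abel summation shows that the imaginary part is $O(\cosh(2^ns))$. Thus, uniformly in $y$,
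$$\Big|\int e^{-zv}d\nu(v)\Big|\leq C\sum_{n\geq1}\frac{4^n}ne^{-4^ns/2}=O\Big(\frac1{s\log(1/s)}\Big).$$
For the last step, split the sum at $4^n=s^{-1/2}$ and use $\sum_n4^ne^{-4^ns/2}=O(1/s)$. The correction from Lemma \ref{realise} is bounded for $|y|\leq\delta$ and $0<s\leq1$.

\emph{Sharpness of \eqref{real rate}.} Fix $a>0$ and put $R(z)=z^2(1+z)^{-3}e^{-2a/z}$. Both $R$ and $R'$ belong to the Hardy space $H^2$ of the right half-plane. By the Paley--Wiener theorem, $R$ is the Laplace transform of a real function $\rho$ supported in $[0,\infty)$ with $(1+v)\rho(v)\in L_2$. So $\rho\in L_1(\R)$, and $\hat\rho$ vanishes exactly at $0$.

By Theorem \ref{wiener}, for each $n$ there is a finite real linear combination $\rho_n$ of translates of $\rho$ with
$$\big\|\rho_n-\chi_{(-1,0)}+\chi_{(n,n+1)}\big\|_1\leq\tfrac12.$$
Then $\|\rho_n\|_1\leq3$ and $\int_{-\infty}^x\rho_n\geq\frac12$ for $0\leq x\leq n$. Moreover, there are $b_n,C_n>0$ such that $\rho_n$ is supported in $[-b_n,\infty)$ and
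$$\Big|\int e^{-sv}\rho_n(v)\,dv\Big|\leq C_ne^{b_ns-2a/s},\qquad s>0.$$
Choose $u_n\geq1$ inductively, so large that
$$u_n\geq2b_n,\qquad u_n\geq n\sum_{j<n}u_j,\qquad C_nu_ne^{-\sqrt{2au_n}}\leq2^{-n}.$$
Let $\nu$ have density $\sum_nu_n\rho_n(v-u_n)$. The $n$th term is supported in $[u_n/2,\infty)$, so
$$|\nu|[0,u]\leq3\sum_{u_n\leq2u}u_n=O(u),$$
and Lemma \ref{realise} applies. For large $n$ and $u_n\leq u\leq u_n+n$, the later terms do not contribute to $\nu[0,u)$ and the earlier ones contribute $O(u_n/n)$. So $\widetilde G\geq\frac12-o(1)$ on these intervals, and $\widetilde G$ does not almost converge to $0$. Finally, since $su_n/2+a/s\geq\sqrt{2au_n}$,
$$\Big|\int e^{-sv}d\nu(v)\Big|\leq\sum_nC_nu_ne^{-su_n/2-2a/s}\leq e^{-a/s}.$$
By Lemma \ref{realise}, \eqref{real rate} holds with $c=0$.
\end{proof}

\section{Weighted traces, the case $p>1$ and examples}

\subsection{Results}

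We first state the theorem for the products that define the noncommutative integral.

\begin{cor}
Assume \eqref{P}. Let $0\leq V\in\cM_\psi$ and $B\in\cM$, and suppose that $B\geq0$ or $V\in\cJ_\psi$. Then each of the relations
$$\lim_{\lambda\to\infty}\frac{\tau(BVe^{-(\lambda V)^{-1}})}{\Theta_\psi(\lambda)}=c,\qquad\lim_{s\downarrow0}\frac{\tau(BV^{1+s})}{\zeta_\psi(s)}=c$$
holds if and only if $BV$ is measurable with value $c$.
\end{cor}
\begin{proof}
If $V\in\cJ_\psi$, apply Theorem \ref{main}(c) to $BV$. If $B\geq0$, apply it to $V^{1/2}BV^{1/2}$, which lies between $0$ and $\|B\|V$ and so is controlled by $V$. This operator has the same function $G$ as $BV$. By Proposition \ref{dictionary}, conditions (i), (iii) and (iv) depend only on $G$.
\end{proof}

The answer to Question \ref{q1} holds in every dimension and for every power in the exponential. For $A=D^{-1}$ and $q=2$, the next statement concerns the signed heat trace $\tau(\operatorname{sgn}(D)e^{-tD^2})$.

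\begin{cor}
Let $p\geq1$ and $q>0$, and let $A$ be self-adjoint with $|A|^p\in\cM_{1,\infty}$. Then
$$\lim_{t\to\infty}\frac1{\log(1+t)}\int_0^t\big(\mu(s,A_+)^p-\mu(s,A_-)^p\big)ds=c$$
if and only if
$$\lim_{\lambda\to\infty}M\Big(\nu\mapsto\frac{\tau(e^{-(\nu A_+)^{-q}})-\tau(e^{-(\nu A_-)^{-q}})}{\nu^p}\Big)(\lambda)=\Gamma\Big(1+\frac pq\Big)c.$$
\end{cor}
\begin{proof}
The operator $M$ commutes with the substitution $\nu\mapsto\nu^p$. Replacing $A$ by $A|A|^{p-1}$ and $q$ by $q/p$, we may assume that $p=1$. Take $V=|A|$ and $k_q(y)=e^{-y}\exp(-e^{-qy})$. For $x=e^{-w}$,
$$\int_0^{e^u}e^{-(\nu x)^{-q}}\frac{d\nu}{\nu^2}=x\int_w^\infty k_q(u-v)\,dv.$$
By \eqref{conv}, the Ces\`aro mean at $\lambda=e^u$ is therefore $(k_q*\widetilde G)(u)+o(1)$. The function $\hat k_q(\xi)=q^{-1}\Gamma((1+i\xi)/q)$ has no real zero, and $\hat k_q(0)=\Gamma(1+1/q)$. So the proof of Theorem \ref{main}(a) applies with $k_q$ in place of $k_1$.
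\end{proof}

\subsection{Discussion}

Under \eqref{P}, the ideal $\cJ_\psi$ contains every $B$ with $\mu(B)=O(\psi')$. By Theorem \ref{main}(b) it also contains every positive measurable operator. In particular, (i)--(iv) are equivalent for $A$ whenever $|A|$ is measurable.

For $\psi(t)=\log(1+t)$ and $\cM=\cB(\ell_2)$, the inclusions
$$\cL_{1,\infty}\subset\cJ_\psi\subset\cI_\psi\subset\cM_{1,\infty}$$
are all strict. This is shown, in order, by the operators $X_K$ with $K(t)$ equal to
$$\sum_{n\geq1}(2n-1)\min\{1,te^{-n^2}\},\qquad\sum_{n\geq1}\frac{2^n}n\sum_{j=1}^n\min\{1,te^{-2^n-j}\},\qquad\sum_{n\geq1}2^n\min\{1,te^{-2^n}\}.$$

Condition \eqref{P} holds when $\psi(t)\sim(\log t)^\beta$ with $\beta>0$, and for iterated logarithms. It also holds when $\psi(t)\sim(2+\sin\log\log t)\log t$, although $\psi(t^2)/\psi(t)$ then has no limit, so this case lies outside the class considered in \cite{GS}. It fails when $\psi(t)\sim\exp\sqrt{\log t}$.

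Finally, the standing assumption \eqref{slow} cannot be removed. Without it, Dixmier traces are defined by those $\omega$ for which $\omega(\psi(2t)/\psi(t))=1$ (see \cite{KSS}). The positive operator $X_K$ with $K(t)=\psi(2t)$ then satisfies (i) with $c=1$, and condition (ii) for this operator is exactly \eqref{slow}.

\end{document}
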